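\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\LL{{\cal L}}
\def\CC{{\cal C}}
\def\EE{{\cal E}}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\supp{\operatorname{supp}}

\title{\Large\bf L\'evy Processes that are Intrinsically Ultracontractive\\ in Every Bounded Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim and Song, and later Chen and Wang, gave conditions on the L\'evy measure $\nu$ which are sufficient for a killed non-symmetric L\'evy process to be intrinsically ultracontractive.

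We give conditions that are necessary and sufficient. A L\'evy process in $\R^d$, $d\ge2$, is intrinsically ultracontractive in every bounded domain if and only if its killed semigroups are ultracontractive and the support of $\nu$ meets every bounded domain having the origin on its boundary. For a symmetric process with exponent $\Psi$, the first requirement means that $e^{-t\Psi}$ is integrable for all $t>0$. We also solve the corresponding problems for disconnected open sets and for intervals, and we determine when intrinsic ultracontractivity in a given set survives all small inner perturbations of that set. Finally, we exhibit a symmetric L\'evy process with smooth densities which is not intrinsically ultracontractive in a disc.
\end{abstract}

\section{Introduction}

Let $X$ be a L\'evy process in $\R^d$ with L\'evy measure $\nu$, and let $D$ be a bounded open set. Suppose that the process killed on leaving $D$ has a bounded, continuous and strictly positive transition density $p^D(t,x,y)$. The killed semigroup and its dual then have positive principal eigenfunctions $\phi_0$ and $\psi_0$. We say that $X$ is intrinsically ultracontractive (IU) in $D$ if for each $t>0$ the density $p^D(t,x,y)$ is at most a constant multiple of $\phi_0(x)\psi_0(y)$.

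This notion is due to Davies and Simon \cite{DS} in the symmetric case and to Kim and Song \cite{KS0} in general. Brownian motion is IU in many rough domains, but not in all bounded domains \cite{DS}. The isotropic stable process, on the other hand, is IU in every bounded open set (Kulczycki \cite{Ku}; see also \cite{CS1,CS2}). Assuming the above properties of $p^D$, Kim and Song \cite{KS} proved that a non-symmetric L\'evy process is IU in two situations. In the first, $D$ is arbitrary and Lebesgue measure has a locally integrable density with respect to $\nu$ away from the origin. In the second, $D$ is $\kappa$-fat and $\nu$ dominates a multiple of Lebesgue measure near the origin. Grzywny \cite{G} treated symmetric processes in Lipschitz domains when $\nu$ charges all truncated cones.

The strongest general results known to us are those of Chen and Wang \cite{CW}, who assume that $X$ itself has bounded, continuous, positive densities. By their Theorem 1.1, if $\supp\nu$ contains a ball centered at the origin, then $X$ is IU in every bounded roughly connected open set. Their Theorem 1.2 asks only that $\supp\nu$ contain arbitrarily small annuli around the origin. In exchange it requires $X$ to be symmetric, the distance to $\partial D$ to have all logarithmic moments, and the characteristic exponent to satisfy an integral test. All these conditions are sufficient ones.

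In this paper we determine which L\'evy processes are IU regardless of the shape of $D$. Put
$$S:=\supp\nu\cup\{0\}.$$
The killed semigroups have to be ultracontractive, since this is part of the definition. Suppose that they are, and let $d\ge2$. Our main result, Theorem \ref{t:main}, says the following.
\begin{itemize}
\item $X$ is IU in every bounded domain if and only if $S$ meets every bounded domain having $0$ on its boundary.
\item $X$ is IU in every bounded open set whose components are linked by jumps (Definition \ref{d:S}) if and only if $0$ is an interior point of $S$.
\item $X$ is IU in every bounded open set if and only if $S=\R^d$.
\end{itemize}
The first condition holds, for instance, as soon as $S$ contains a sequence of spheres centered at $0$ with radii tending to zero. So the three additional hypotheses of \cite[Theorem 1.2]{CW} are not needed, and $S$ may be a Lebesgue null set. The second statement shows that the support condition of \cite[Theorem 1.1]{CW} is optimal for disconnected sets. Continuity and positivity of $p^D$, which are assumptions in \cite{KS}, are proved here.

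These statements come from a criterion for a single set $D$. If every boundary point can jump into $D$, under both $X$ and its dual, then $X$ is IU in $D$. This contains the intrinsic ultracontractivity assertions of \cite{KS,G,CW}. If some boundary point cannot, then an arbitrarily small inner perturbation of $D$ destroys the property (Theorem \ref{t:stab}). For $C^2$ sets we prove a finer sufficient condition, and it yields the complete answer for intervals (Corollary \ref{c:int}).

The results have two limitations. First, we express ultracontractivity through the characteristic exponent only for symmetric processes; Example \ref{e:unb} shows that the same criterion is not necessary in general. Second, we do not characterize intrinsic ultracontractivity in one fixed, unperturbed domain. By Example \ref{e:disc}, no condition on $S$ and $D$ alone can do so, even for a disc.

The paper is arranged as follows. Section 2 deals with continuity and positivity of $p^D$. Section 3 gives the sufficient conditions and their consequences. Section 4 proves the converse statements and the main theorem. Examples are in Section 5.

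Open sets are assumed to be nonempty, and a domain is a connected open set. We write $|E|$ for the Lebesgue measure of $E$. The letters $c$ and $C$ stand for positive constants that may vary from line to line, and $f\asymp g$ means that $c^{-1}g\le f\le cg$. Functions vanish at the cemetery point.

\section{Killed L\'evy Processes}

Let $X=(X_t,\P_x)$ have generating triplet $(A,\nu,\gamma)$ and exponent $\Psi$, so that $\E_0[e^{i\xi\cdot X_t}]=e^{-t\Psi(\xi)}$. Let $\CC$ be the class of functions that differ by a constant from a function in $C^2_c(\R^d)$. For $f\in\CC$ the function
$$
\LL f(x):=\tfrac12{\rm tr}(A\nabla^2f(x))+\gamma\cdot\nabla f(x)+\int\big(f(x+w)-f(x)-w\cdot\nabla f(x)1_{\{|w|\le1\}}\big)\nu(dw)
$$
is bounded and continuous, and $f(X_t)-\int_0^t\LL f(X_s)ds$ is a martingale; see \cite[Section 31]{Sa}. Almost surely $X_t-X_{t-}\in S$ for all $t$. The dual process $\wh X$ has triplet $(A,\nu(-\,\cdot),-\gamma)$, and objects attached to it carry a hat. In particular $\wh S=-S$.

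Throughout, $D$ is a bounded open set, $\tau_D$ is the first exit time from $D$, and $X^D$ is the process killed at $\tau_D$. We put $P^D_tf(x):=\E_x[f(X^D_t)]$ and $G_D:=\int_0^\infty P^D_tdt$. Unless $X$ is constant, $\sup_x\E_x[\tau_D]<\infty$ (see \cite[Section 2]{KS}), and Dynkin's formula gives
\begin{equation}\label{e:dyn}
\E_x[f(X_{\tau_D})]=f(x)+G_D\LL f(x),\qquad f\in\CC,\ x\in D.
\end{equation}
We also use the switching identity $\int_Df\,P^D_tg\,dx=\int_Dg\,\wh P^D_tf\,dx$ \cite[Theorem II.5]{Be}.

Our first condition is ultracontractivity in $D$.
\begin{description}
\item{(B)} For each $t>0$ there is $c_t<\infty$ such that $\P_x(X^D_t\in E)\le c_t|E|$ for all $x\in D$ and all Borel sets $E\subset D$.
\end{description}
It passes from $D$ to its open subsets. It is condition (A3) of \cite{KS}, and the next lemma shows that it implies their continuity condition (A2).

\begin{lemma}\label{l:cont}
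If {\rm(B)} holds in $D$, then $X^D$ has a transition density $p^D(t,x,y)$ which is bounded and continuous on $D\times D$ for each $t>0$. Moreover, $p^D(t,y,x)$ is a transition density of $\wh X^D$.
\end{lemma}

\begin{proof}
Let $q(t)$ be the mass of the singular part of the law of $X_t$. By (B), $q(t)\le\P_x(\tau_D\le t)$ for $x\in D$, so $q(t)\to0$ as $t\to0$. A convolution is absolutely continuous when one factor is, so $q(t)\le q(t/n)^n$. Hence $q\equiv0$.

Translation is continuous in $L^1$, so $x\mapsto\P_x(X_s\in\cdot)$ is continuous in total variation. For $0<s<t$, the same then holds for the measure $\P_x(X_t\in\cdot\,,\ X_u\in D\text{ for }s\le u\le t)$. This measure differs from $P^D_t(x,\cdot)$ by at most $\P_x(\tau_D\le s)$, which tends to $0$ locally uniformly in $D$ as $s\to0$. Thus $x\mapsto P^D_t(x,\cdot)$ is continuous on $D$ in total variation. The same argument applies to $\wh P^D_t$.

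Let $k(u,v)$ be a bounded, jointly measurable density of $P^D_{t/3}(u,dv)$, and define
$$p^D(t,x,y):=\int_D\int_DP^D_{t/3}(x,du)\,k(u,v)\,\wh P^D_{t/3}(y,dv).$$
This function is bounded and continuous. By the switching identity, $p^D(t,x,\cdot)$ is a density of $P^D_t(x,\cdot)$ for every $x$. The identity also gives $\wh P^D_tg(y)=\int_Dp^D(t,x,y)g(x)dx$ for bounded $g$ and almost every $y$. Both sides are continuous, so this holds for every $y$.
\end{proof}

By continuity, the Chapman--Kolmogorov equation holds at every point and $p^D(t,\cdot,\cdot)\le c_t$.

\begin{prop}\label{p:four}
If $e^{-t\,{\rm Re}\Psi}\in L^1(\R^d)$ for all $t>0$, then {\rm(B)} holds in every $D$. Conversely, if $X$ is symmetric and {\rm(B)} holds in some $D$, then $e^{-t\Psi}\in L^1(\R^d)$ for all $t>0$.
\end{prop}

\begin{proof}
The first assertion is Fourier inversion. If $X$ is symmetric, the Dirichlet form of $X^D$ is given on $C_c^\infty(D)$ by $\EE(u,u)=(2\pi)^{-d}\int\Psi|{\cal F}u|^2d\xi$, where ${\cal F}$ is the Fourier transform. Take a real $\chi\in C^\infty_c(D)$ with $\|\chi\|_2=1$ and let $u_\xi(x):=e^{i\xi\cdot x}\chi(x)$. Since $\Psi(\xi+\eta)\le2\Psi(\xi)+2\Psi(\eta)$, we have $\EE(u_\xi,u_\xi)\le2\Psi(\xi)+2\EE(\chi,\chi)$. The spectral theorem and Jensen's inequality give
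$$\|P^D_tu_\xi\|_2^2\ge e^{-2t\EE(u_\xi,u_\xi)}\ge e^{-4t\EE(\chi,\chi)}e^{-4t\Psi(\xi)}.$$
By Plancherel's theorem, the integral of the left side in $\xi$ equals $(2\pi)^d\iint p^D(t,x,y)^2\chi(y)^2dydx$, which is finite.
\end{proof}

We turn to positivity, which is condition (A5) of \cite{KS}. When (B) holds in $D$, consider the following property.
\begin{description}
\item{(P)} $p^D(t,x,y)>0$ for all $t>0$ and $x,y\in D$.
\end{description}
It is governed by a condition on the triplet.
\begin{description}
\item{(L)} For every unit vector $\theta$, at least one of the following holds:
\begin{description}
\item{(a)} $\theta\cdot A\theta>0$;
\item{(b)} $\int_{\{|w|\le1\}}|\theta\cdot w|\,\nu(dw)=\infty$;
\item{(c)} $\nu\{w:|w|<r,\ \theta\cdot w>0\}>0$ for every $r>0$.
\end{description}
\end{description}
Condition (L) is the same for $X$ and $\wh X$, and it is not affected by changing $\nu$ away from the origin. The next lemma is a support theorem of the kind studied by T.~Simon \cite{Si}. We prove the version that we need.

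\begin{lemma}\label{l:supp}
If {\rm(L)} holds, then $\P_0(\sup_{s\le t}|X_s-sv|<\eps)>0$ for all $v\in\R^d$ and $t,\eps>0$.
\end{lemma}

\begin{proof}
Fix $r\in(0,1)$ with $(d+4)r<\eps$. For $0<\delta<r$, let $\gamma_\delta:=\gamma-\int_{\{\delta<|w|\le1\}}w\,\nu(dw)$, and let $C_\delta$ be the closed convex cone generated by the range of $A$ and $S\cap\{\delta<|w|<r\}$. If $\delta'<\delta$, then $\gamma_\delta-\gamma_{\delta'}\in C_{\delta'}$. So the convex sets $\gamma_\delta+C_\delta$ increase as $\delta\downarrow0$.

Suppose their union is not $\R^d$. Then $w\mapsto\theta\cdot w$ is bounded above on it for some unit vector $\theta$. This forces $\theta\cdot w\le0$ on every $C_\delta$, so (a) and (c) fail. Also $\theta\cdot\gamma_\delta={\rm const}+\int_{\{\delta<|w|<r\}}|\theta\cdot w|\nu(dw)$ is bounded above, so (b) fails. This contradicts (L). Hence $v\in\gamma_\delta+C_\delta$ for all small $\delta$.

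Decompose $X_s=s\gamma_\delta+W_s+M_s+N_s$ into independent parts. Here $W$ is Gaussian, $M$ is the compensated sum of the jumps of size at most $\delta$, and $N$ is compound Poisson. By Doob's inequality, we may take $\delta$ so small that $\sup_{s\le t}|M_s|<r$ with positive probability. By Carath\'eodory's theorem,
$$v=\gamma_\delta+u+\sum_{i=1}^ma_iw_i+e,$$
where $u$ is in the range of $A$, $0\le m\le d$, $a_i>0$, $w_i\in S$, $\delta<|w_i|<r$ and $|e|<r/t$. With positive probability $\sup_{s\le t}|W_s-su|<r$.

Consider the event that, for each $i$ and each $1\le k\le a_it$, the process $N$ makes one jump very close to $w_i$ during $((k-1)/a_i,k/a_i)$, and that it makes no other jumps up to time $t$. This event has positive probability, and on it $\sup_{s\le t}|N_s-s\sum a_iw_i|<(d+1)r$. The errors add up to less than $(d+4)r$.
\end{proof}

\begin{defn}\label{d:S}
We say that $x$ can be \emph{joined to} $y$ in $D$ if there are points $x=x_0,x_1,\dots,x_m=y$ of $D$ such that, for each $i$, either the segment $[x_{i-1},x_i]$ lies in $D$ or $x_i-x_{i-1}\in S$. The set $D$ is \emph{$S$-connected} if every point of $D$ can be joined in $D$ to every other.
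\end{defn}

Every domain is $S$-connected, and so is the union of two intersecting $S$-connected sets. Reversing the chains shows that an $S$-connected set is $\wh S$-connected.

\begin{prop}\label{p:pos}
Suppose that {\rm(B)} holds in $D$.
\begin{description}
\item{\rm(1)} If {\rm(P)} holds in $D$, then $D$ is $S$-connected.
\item{\rm(2)} If {\rm(L)} holds and $D$ is $S$-connected, then {\rm(P)} holds in $D$.
\item{\rm(3)} If {\rm(L)} fails and $D$ is a sufficiently small ball, then {\rm(P)} fails in $D$.
\end{description}
\end{prop}

\begin{proof}
(1) Fix $x\in D$. Let $D_1$ be the set of points to which $x$ can be joined, and let $D_2:=D\setminus D_1$. Both are unions of components of $D$, and $D_1+S$ misses $D_2$. Since $D_2$ is open, $\overline{D_1}+S$ misses $D_2$ as well. Under $\P_x$ we have $X_{\tau_{D_1}}\in\overline{D_1}+S$, so $\tau_{D_1}=\tau_D$. Thus $X^D$ never visits $D_2$, and (P) forces $D_2$ to be empty.

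(2) Consider one step of a chain, from $x$ to $y$. We claim that for every $t>0$ and all small $\eta>0$,
$$\P_{x'}\big(X^D_t\in B(y,3\eta)\big)>0,\qquad x'\in B(x,\eta).$$
If $[x,y]\subset D$, this follows from Lemma \ref{l:supp}. If $0\ne y-x\in S$, write $X=X'+N$, where $N$ is the compound Poisson process of the jumps in $B(y-x,\eta)$. Then $X'$ satisfies (L). With positive probability, $X'$ stays within $\eta$ of its starting point up to time $t$, while $N$ jumps exactly once. This proves the claim.

By the Markov property, $\P_x(X^D_t\in U)>0$ for all $x\in D$, $t>0$ and open $U\subset D$. The same holds for $\wh X$. In particular, the continuous function $p^D(t,\cdot,\cdot)$ is not identically zero, so it is at least $c$ on some product $U\times V$ of open sets. Therefore
$$p^D(3t,x,y)\ge c\,\P_x(X^D_t\in U)\,\P_y(\wh X^D_t\in V)>0.$$

(3) Choose $\theta$ and $r$ for which (a), (b) and (c) all fail. Then $\theta\cdot(X_t-X_0)$ is the sum of its jumps and a drift $bt$. If $D$ has diameter less than $r$, the jumps before $\tau_D$ contribute nonpositive terms. Hence $p^D(t,x,y)=0$ whenever $\theta\cdot(y-x)>bt$, and such points $x,y\in D$ exist for small $t$.
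\end{proof}

\section{Intrinsic Ultracontractivity for Killed L\'evy Processes}

Suppose that (B) and (P) hold in $D$. By Jentzsch's theorem, there are $\lambda_0<0$ and bounded, continuous, strictly positive functions $\phi_0,\psi_0$ on $D$, unique up to normalization, such that
\begin{equation}\label{e:eig}
P^D_t\phi_0=e^{\lambda_0t}\phi_0,\qquad\wh P^D_t\psi_0=e^{\lambda_0t}\psi_0\qquad\text{everywhere in }D.
\end{equation}
This is shown in \cite[Section 3]{KS}, using only that $p^D$ is bounded, continuous and positive. In particular $\phi_0=|\lambda_0|G_D\phi_0$.

\begin{defn}
$X$ is \emph{IU in $D$} if (B) and (P) hold in $D$ and, for every $t>0$, there is $C_t<\infty$ such that
\begin{equation}\label{e:IU}
p^D(t,x,y)\le C_t\,\phi_0(x)\psi_0(y),\qquad x,y\in D.
\end{equation}
\end{defn}

As in \cite{Ku,G,KS,CW}, the aim is to bound $\E_x[\tau_D]$ by a multiple of $\phi_0(x)$. Those papers use a sequence of stopping times for this. We use one test function instead, in the manner of Hopf's lemma. Applying Dynkin's formula to bump functions is a familiar device (see for example \cite{BKK}), and links between Hopf's lemma and intrinsic ultracontractivity are discussed in \cite{KK}.

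\begin{defn}
A function $f\in\CC$ is a \emph{barrier} for $X$ in $D$ if $f\ge0$ in $D$, $f\le0$ outside $D$, and $\LL f>0$ on $\partial D$.
\end{defn}

\begin{lemma}\label{l:bar}
Suppose that {\rm(B)} and {\rm(P)} hold in $D$, and that $X$ and $\wh X$ each have a barrier in $D$. Then $X$ is IU in $D$. Moreover, for every $t>0$,
\begin{equation}\label{e:two}
\phi_0(x)\asymp\E_x[\tau_D],\qquad\psi_0(y)\asymp\E_y[\wh\tau_D],\qquad p^D(t,x,y)\asymp\phi_0(x)\psi_0(y),
\end{equation}
with constants independent of $x,y\in D$.
\end{lemma}

\begin{proof}
Let $f$ be a barrier for $X$ and let $a:=\frac12\min_{\partial D}\LL f>0$. The set $K:=\{x\in\overline D:\LL f(x)\le a\}$ is a compact subset of $D$. Since $\phi_0$ is bounded below on $K$, there is $C$ such that $\LL f\ge a-C\phi_0$ in $D$. By \eqref{e:dyn},
$$0\ge\E_x[f(X_{\tau_D})]-f(x)\ge a\,\E_x[\tau_D]-C|\lambda_0|^{-1}\phi_0(x).$$
Conversely, $\phi_0(x)=|\lambda_0|G_D\phi_0(x)\le|\lambda_0|\,\|\phi_0\|_\infty\E_x[\tau_D]$. This proves the first relation in \eqref{e:two}. The second is its dual.

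The remaining steps are standard \cite{DS,KS0,KS}. With $s=t/3$,
$$p^D(t,x,y)\le c_s\,\P_x(\tau_D>s)\,\P_y(\wh\tau_D>s)\le c_ss^{-2}\,\E_x[\tau_D]\,\E_y[\wh\tau_D],$$
which gives \eqref{e:IU}. For a compact set $F\subset D$, \eqref{e:eig} and \eqref{e:IU} give
$$e^{\lambda_0s}\phi_0(x)\le\|\phi_0\|_\infty\P_x(X^D_s\in F)+C_s\phi_0(x)\int_{D\setminus F}\phi_0\psi_0\,dy.$$
If $F$ is large enough, the last term is at most half of the left side. Then $\P_x(X^D_s\in F)\ge c\phi_0(x)$, and likewise $\P_y(\wh X^D_s\in F)\ge c\psi_0(y)$. Hence $p^D(t,x,y)\ge c^2\phi_0(x)\psi_0(y)\min_{F\times F}p^D(s,\cdot,\cdot)$.
\end{proof}

The following condition says that $X$ and $\wh X$ can both jump into $D$ from each boundary point.
\begin{description}
\item{(J)} For every $z\in\partial D$, both $z+S$ and $z-S$ meet $D$.
\end{description}

\begin{thm}\label{t:J}
If {\rm(B)}, {\rm(P)} and {\rm(J)} hold in $D$, then $X$ is IU in $D$ and \eqref{e:two} holds. Moreover, there is a compact set $K\subset D$ such that these conclusions hold in every open set $D'$ with $K\subset D'\subset D$ which satisfies {\rm(P)}.
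\end{thm}

\begin{proof}
For $z\in\partial D$, choose $w\in S$ with $z+w\in D$. Then $w\neq0$, so $w\in\supp\nu$. Choose a nonnegative $f_z\in C^\infty_c(D)$ with $f_z(z+w)>0$. Since $f_z$ vanishes near $\partial D$,
$$\LL f_z(z')=\int f_z(z'+u)\,\nu(du)\ge0,\qquad z'\in\partial D.$$
This is strictly positive at $z'=z$, and therefore near $z$. By compactness of $\partial D$, a finite sum $f$ of the functions $f_z$ is a barrier for $X$ in $D$.

The set $K_1:=\supp f\cup\{x\in\overline D:\LL f(x)\le0\}$ is a compact subset of $D$. If $D'$ is open and $K_1\subset D'\subset D$, then $\partial D'\subset\overline D\setminus K_1$, so $f$ is a barrier in $D'$ too. Construct $\wh K_1$ in the same way for $\wh X$, put $K:=K_1\cup\wh K_1$, and apply Lemma \ref{l:bar}.
\end{proof}

When the boundary is smooth, unbounded variation in the normal direction can replace the inward jump. We say that $D$ is of class $C^2$ if $D=\{\rho>0\}$ for some $\rho\in\CC$ with $\nabla\rho\ne0$ on $\partial D$.

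\begin{thm}\label{t:C2}
Let $D$ be of class $C^2$, and let {\rm(B)} and {\rm(P)} hold in $D$. Suppose that at each $z\in\partial D$, with unit normal $n$, at least one of the following holds:
$$n\cdot An>0;\qquad\int_{\{|w|\le1\}}|n\cdot w|\,\nu(dw)=\infty;\qquad z+S\text{ and }z-S\text{ both meet }D.$$
Then $X$ is IU in $D$ and \eqref{e:two} holds.
\end{thm}

\begin{proof}
For $\beta>0$ let $f_\beta:=(e^{\beta\rho}-1)/\beta$. This function belongs to $\CC$ and has the same sign as $\rho$. For $z\in\partial D$,
$$\LL f_\beta(z)=\LL\rho(z)+\frac\beta2\,\nabla\rho(z)\cdot A\nabla\rho(z)+\int(f_\beta-\rho)(z+w)\,\nu(dw).$$
The function $f_\beta-\rho$ is nonnegative and increases with $\beta$. Its limit is $+\infty$ in $D$ and $|\rho|$ outside $D$. Also $\rho(z+w)=\nabla\rho(z)\cdot w+O(|w|^2)$. So in each of the three cases $\LL f_\beta(z)\uparrow\infty$ as $\beta\uparrow\infty$. The relatively open sets $\{z\in\partial D:\LL f_\beta(z)>0\}$ thus increase and cover $\partial D$. By compactness, some $f_\beta$ is a barrier. The hypothesis is the same for $\wh X$, so Lemma \ref{l:bar} applies.
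\end{proof}

\begin{corollary}\label{c:int}
A L\'evy process on $\R$ is IU in every bounded open interval if and only if {\rm(L)} holds and {\rm(B)} holds in every such interval.
\end{corollary}

\begin{proof}
Necessity follows from Proposition \ref{p:pos}(3). Conversely, (L) gives (P) by Proposition \ref{p:pos}(2). It also gives the hypothesis of Theorem \ref{t:C2}: if $A=0$ and $\int_{\{|w|\le1\}}|w|\nu(dw)<\infty$, then $S$ accumulates at $0$ from both sides.
\end{proof}

The usual consequences (compare \cite[Section 3]{KS}) are now available under the weaker hypotheses. For an excessive function $h$ of $X^D$ with $0<h<\infty$, let $\P^h_x$ be the law of the $h$-transform of $X^D$, and let $\zeta$ be its lifetime.

\begin{corollary}
Assume the hypotheses of Theorem \ref{t:J} or of Theorem \ref{t:C2}, and fix $u>0$. Uniformly in $s,t\ge u$ and $v,x,y,z\in D$,
$$p^D(t,x,y)\asymp e^{\lambda_0t}\,\E_x[\tau_D]\,\E_y[\wh\tau_D],\qquad\frac{p^D(t,x,y)}{p^D(t,x,z)}\asymp\frac{p^D(s,v,y)}{p^D(s,v,z)}.$$
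Moreover, $\sup_{x,h}\E^h_x[\zeta]<\infty$.
\end{corollary}

\begin{proof}
Apply $P^D_{t-u}$ to the last relation in \eqref{e:two} at time $u$, and use \eqref{e:eig}. This gives the first estimate, which implies the second. For $t\ge u$ it also gives
$\P^h_x(\zeta>t)=P^D_th(x)/h(x)\le Ce^{\lambda_0t}P^D_uh(x)/h(x)\le Ce^{\lambda_0t}$.
\end{proof}

\section{Necessary and Sufficient Conditions}

We now show that (J) cannot be weakened. The construction is a version of the classical rooms and passages, adapted to jumps. The rooms are placed so that no jump leads from them to the part of the set built earlier. The passages are then made so thin that they are almost never used.

\begin{lemma}\label{l:tube}
Let $d\ge2$, let $D$ be $S$-connected, and let $x,y\in D$ and $\eps>0$. There is an $S$-connected open set $U$ containing $x$ and $y$ such that $\overline U\subset D$ and $|U|<\eps$. If $D$ is connected, $U$ can be taken connected.
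\end{lemma}

\begin{proof}
Take a chain from $x$ to $y$ and a chain from $y$ to $x$, using only segments if $D$ is connected. Their points and segments form a compact set $\Gamma\subset D$, and $|\Gamma|=0$ because $d\ge2$. Let $U$ be the $\delta$-neighborhood of $\Gamma$ for a small $\delta$.
\end{proof}

\begin{thm}\label{t:stab}
Let $d\ge2$. Suppose that {\rm(L)} holds, that $D$ is $S$-connected, and that {\rm(B)} holds in $D$. The following are equivalent.
\begin{description}
\item{\rm(1)} {\rm(J)} holds in $D$.
\item{\rm(2)} There is a compact set $K\subset D$ such that $X$ is IU in every $S$-connected open set $D'$ with $K\subset D'\subset D$.
\end{description}
If {\rm(J)} fails, then for every compact $K\subset D$ there is an $S$-connected open set $D'$, with $K\subset D'\subset D$, in which \eqref{e:IU} fails for every $t>0$. If $D$ is connected, $D'$ can be taken connected.
\end{thm}

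\begin{proof}
Theorem \ref{t:J} and Proposition \ref{p:pos}(2) show that (1) implies (2). Suppose now that (J) fails, and fix a compact set $K\subset D$. After a translation, and after replacing $X$ by $\wh X$ if necessary, we may assume that
$$0\in\partial D\quad\text{and}\quad D\cap S=\emptyset.$$
Let $c_t$ be the constants in (B) for $D$. We will use that, for a compact set $F$ disjoint from $S$,
\begin{equation}\label{e:small}
\lim_{h\to0}h^{-1}\P_0(X_h\in F)=0.
\end{equation}
To see this, take $g\in C^\infty_c(\R^d\setminus S)$ with $g\ge1_F$. Then $h^{-1}\E_0[g(X_h)]\to\LL g(0)=\int g\,d\nu=0$.

\smallskip
\emph{Step 1: the construction.} Cover $K$ by finitely many balls whose closures lie in $D$, and link them by Lemma \ref{l:tube}. This gives an $S$-connected open set $D_0\supset K$ with $\overline{D_0}\subset D$. Fix a point $o\in D_0$ and put $r_0=m_0=1$. Given an $S$-connected open set $D_{n-1}\ni o$ with $\overline{D_{n-1}}\subset D$, make the following choices in order.
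\begin{description}
\item{(i)} The compact set $\overline{D_{n-1}}$ misses the closed set $S$. Choose $0<r_n\le r_{n-1}/2$ such that, with $T_n:=B(0,r_n)$, the compact set
$$F_n:=\{y-x:\ y\in\overline{D_{n-1}},\ x\in\overline{T_n}\}$$
also misses $S$.
\item{(ii)} Choose an open ball $B_n$, with center $x_n$, such that $\overline{B_n}\subset D\cap T_n$. By Lemma \ref{l:supp},
$$a_n:=\P_{x_n}(\tau_{B_n}>n)>0.$$
\item{(iii)} By \eqref{e:small}, choose an integer $N_n$ with $N_n\P_0(X_{1/N_n}\in F_n)\le a_n/n$.
\item{(iv)} Choose $0<m_n\le m_{n-1}/2$ with $2m_nN_nc_{1/N_n}\le a_n/n$.
\item{(v)} By Lemma \ref{l:tube}, choose an $S$-connected open set $U_n$ containing $o$ and $x_n$, with $\overline{U_n}\subset D$ and $|U_n|\le m_n$. Put $D_n:=D_{n-1}\cup U_n\cup B_n$.
\end{description}
The set $D':=\bigcup_nD_n$ is open and $S$-connected, and $K\subset D'\subset D$. If $D$ is connected, we take $D_0$ and all $U_n$ connected, and then $D'$ is connected. Conditions (B) and (P) hold in $D'$. From now on $\lambda_0,\phi_0,\psi_0$ refer to $D'$.

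\smallskip
\emph{Step 2: it is hard to leave $T_n$ alive.} Let $E_n:=\bigcup_{k\ge n}U_k$. Then $|E_n|\le2m_n$ and $D'\subset T_n\cup D_{n-1}\cup E_n$. Let $x\in D'\cap T_n$ and $h:=1/N_n$. On the event $\{\tau_{D'}>1,\ X_1\notin T_n\}$, let $k\le N_n$ be the first index with $X_{kh}\notin T_n$. Either $X_{kh}\in E_n$, or else $X_{kh}\in D_{n-1}$ and so $X_{kh}-X_{(k-1)h}\in F_n$. By the Markov property, $\P_x(X^D_{kh}\in E_n)\le c_h|E_n|$ for every $k\ge1$. Summing over $k$ and using (iii) and (iv), we get
$$\P_x(\tau_{D'}>1,\ X_1\notin T_n)\le N_nc_h|E_n|+N_n\P_0(X_h\in F_n)\le2a_n/n.$$

\smallskip
\emph{Step 3: the ground state is too small.} Let $M_n:=\sup_{D'\cap T_n}\phi_0$. Apply \eqref{e:eig} at time $1$, and split according to whether $X_1\in T_n$. By Step 2,
$$e^{\lambda_0}M_n\le c_1|T_n|M_n+2\|\phi_0\|_\infty a_n/n.$$
Since $|T_n|\to0$, it follows that $M_n\le Ca_n/n$ for large $n$. Suppose that \eqref{e:IU} holds in $D'$ for some $t>0$. Integrating it in $y$, we find for all large $n\ge t$ that
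$$a_n\le\P_{x_n}(\tau_{D'}>t)\le C_t\|\psi_0\|_1\,\phi_0(x_n)\le C'a_n/n.$$
This is impossible because $a_n>0$.
\end{proof}

For disconnected sets we also need a geometric fact. It holds for any closed set $S$ containing the origin.

\begin{lemma}\label{l:geo}
If $0$ is not an interior point of $S$, then there is a bounded $S$-connected open set $\Omega$ with $\Omega\cap S=\emptyset$ and $0\in\partial\Omega$.
\end{lemma}

\begin{proof}
Let $B:=B(0,1)$, and call the components of $B\setminus S$ \emph{holes}. Declare two points equivalent if each can be joined to the other in $B\setminus S$. The equivalence classes are unions of holes, and they are $S$-connected. Suppose, to get a contradiction, that no class has $0$ in its closure. Let $H$ be a hole. Every $x\notin S$ close enough to $0$ lies outside the class of $H$, and therefore
\begin{equation}\label{e:alt}
(H-x)\cap S=\emptyset\qquad\text{or}\qquad(x-H)\cap S=\emptyset.
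\end{equation}
Say that $H$ is \emph{$x$-stable} if $Q-x\subset H$ for every open ball $Q\subset H$ such that $Q-x$ lies in $B$ and meets $Q$. The first alternative in \eqref{e:alt} implies that $H$ is $x$-stable. If $-H$ is a hole, so does the second, because $x-Q$ is then a connected subset of $B\setminus S$ meeting $-H$. Call $H$ \emph{stable} if it is $x$-stable for all $x\notin S$ close enough to $0$.

\smallskip
\emph{Step 1: for every hole $H$, either $H$ or $-H$ lies in a stable hole.} Suppose first that $-h\in S$ for some $h\in H$. For small $x$ we have $h+x\in H$, so $-h\in x-H$. The second alternative in \eqref{e:alt} fails, and $H$ is stable.

Otherwise $-H$ lies in a hole $G$. If $G=-H$, then $H$ is stable by the remarks above. If $G\ne-H$, then $-G$ is a connected subset of $B$ strictly larger than $H$, so it meets $S$. By the first case, $G$ is stable.

Since $0$ is not interior to $S$, it follows that there are points $b_n\to0$, each lying in a stable hole.

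\smallskip
\emph{Step 2: stable holes are invariant under a cone.} Let $E$ be the set of limit points of $x/|x|$ as $x\to0$ with $x\notin S$. Let $\Lambda$ be the closed convex cone generated by $E$. We claim that, for a stable hole $H$,
\begin{equation}\label{e:cone}
b\in H,\quad v\in\Lambda,\quad b-v\in B\qquad\Longrightarrow\qquad b-v\in H.
\end{equation}
First let $v=se$ with $e\in E$ and $s>0$. Take $x_n\notin S$ with $x_n\to0$ and $x_n/|x_n|\to e$, and let $k_n:=\lfloor s/|x_n|\rfloor$. Let $Q\subset H$ be a small ball centered at $b$. For large $n$, the balls $Q-jx_n$, $0\le j\le k_n$, lie in $B$ and consecutive ones meet. By stability they all lie in $H$. The last of them contains $b-v$ when $n$ is large.

Next let $v=\sum s_ie_i$ be a finite positive combination of elements of $E$. Go from $b$ to $b-v$ by repeating the steps $-s_ie_i/N$ a total of $N$ times each, in cyclic order. For large $N$ all vertices lie in $B$, so they lie in $H$ by the first case.

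Finally, for a general $v\in\Lambda$, choose such a combination $v'$ so close to $v$ that $b':=b+v'-v\in H$. Then $b-v=b'-v'\in H$.

\smallskip
\emph{Step 3.} Let $v_n$ be the point of $\Lambda$ nearest to $b_n$, and let $y_n:=b_n-v_n$. Then $|y_n|\le|b_n|$, and $y_n\cdot e\le0$ for all $e\in\Lambda$. By \eqref{e:cone}, $y_n\notin S$; in particular $y_n\neq0$. Any limit point $e$ of $y_n/|y_n|$ therefore lies in $E$ and satisfies $e\cdot e\le0$. This is a contradiction.
\end{proof}

Our last condition involves only the support of the L\'evy measure.
\begin{description}
\item{(T)} $S$ meets every bounded domain that has $0$ on its boundary.
\end{description}
Applying (T) to half-balls gives (L)(c) for every $\theta$. So (T) implies (L).

\begin{thm}\label{t:main}
Let $X$ be any L\'evy process in $\R^d$, $d\ge2$.
\begin{description}
\item{\rm(1)} $X$ is IU in every bounded domain if and only if {\rm(B)} holds in every ball and {\rm(T)} holds.
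\item{\rm(2)} $X$ is IU in every bounded $S$-connected open set if and only if {\rm(B)} holds in every ball and $0$ is an interior point of $S$.
\item{\rm(3)} $X$ is IU in every bounded open set if and only if {\rm(B)} holds in every ball and $S=\R^d$.
\end{description}
In each case \eqref{e:two} then holds in all the sets concerned. If $X$ is symmetric, the requirement {\rm(B)} is equivalent to $e^{-t\Psi}\in L^1(\R^d)$ for all $t>0$.
\end{thm}

\begin{proof}
\emph{Sufficiency.} In all three cases (T) holds, and hence so does (L). The sets concerned are $S$-connected, so they satisfy (P) by Proposition \ref{p:pos}(2). Let $D$ be such a set and let $z\in\partial D$. In case (1), $D-z$ and $z-D$ are bounded domains with $0$ on the boundary, so they meet $S$. In cases (2) and (3), they meet $S$ because they contain points arbitrarily close to $0$. Thus (J) holds, and Theorem \ref{t:J} applies.

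\emph{Necessity.} In all three cases $X$ is IU in every ball. So (B) holds in every bounded open set, and (L) holds by Proposition \ref{p:pos}(3).

If (T) fails, there is a bounded domain in which (J) fails at the boundary point $0$. By Theorem \ref{t:stab} it has a subdomain in which $X$ is not IU. This proves (1).

If $0$ is not interior to $S$, apply Theorem \ref{t:stab} to the set $\Omega$ of Lemma \ref{l:geo}. This proves (2).

If $w\notin S$ and $2\eps<{\rm dist}(w,S)$, then $B(0,\eps)\cup B(w,\eps)$ is not $S$-connected. By Proposition \ref{p:pos}(1), (P) fails in this set. This proves (3).

The last assertion is Proposition \ref{p:four}.
\end{proof}

By Proposition \ref{p:pos}, under (B) and (L) the $S$-connected sets are exactly those with a strictly positive $p^D$. So part (2) describes, among processes satisfying (B) and (L), those for which positivity of $p^D$ always implies intrinsic ultracontractivity.

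\section{Examples}

In the first three examples $d\ge2$.

\begin{example}
A bounded domain with $0$ on its boundary meets every sufficiently small sphere centered at $0$. So (T) holds whenever $S$ contains a sequence of such spheres with radii tending to $0$.

For instance, let $0<\alpha<2$, and let $\eta$ be a finite measure on the unit sphere with full support. It may be purely atomic and non-symmetric. Put $\nu(E):=\sum_{k\ge0}2^{\alpha k}\eta(2^kE)$. Keeping the term with $2^{-k}|\xi|\in(\frac12,1]$ shows that ${\rm Re}\,\Psi(\xi)\ge c|\xi|^\alpha$ for $|\xi|\ge1$. Thus $X$ is IU in every bounded domain, for any $A$ and $\gamma$, although $|S|=0$.

If $X$ is isotropic, then $S$ is a union of spheres centered at $0$. Such a process is therefore IU in every bounded domain if and only if $0\in\supp\nu$ and $e^{-t\Psi}\in L^1$ for all $t>0$.
\end{example}

\begin{example}
Condition (T) is not determined by the small jumps. Let $A=I$, and let $\nu$ be a finite measure whose support is the union of the hyperplanes $\{w_1=a\}$ with $a\in\{0,\pm1,\pm\frac12,\pm\frac13,\dots\}$. Any domain with $0$ on its boundary crosses one of these hyperplanes. So $X$ is IU in every bounded domain. Now restrict $\nu$ to $B(0,1)$. For the new process, $B(0,2)\setminus S$ is connected and (T) fails. Hence the truncated process fails to be IU in some bounded domain.
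\end{example}

\begin{example}
Let $X$ be $\alpha$-stable, $0<\alpha<2$, with a spectral measure $\eta$ that is not carried by a hyperplane through $0$. Then ${\rm Re}\,\Psi(\xi)\ge c|\xi|^\alpha$, and $S$ is the cone over $\supp\eta$. By Theorem \ref{t:main}, $X$ is IU in every bounded domain if and only if $\eta$ has full support. In particular, a process with independent stable coordinates fails to be IU in some bounded domain.

The picture is different for smooth domains. If $\alpha\ge1$, then (L)(b) holds for all $\theta$, and Theorem \ref{t:C2} shows that $X$ is IU in every bounded $C^2$ domain. If $\alpha<1$, the same is true provided that $\eta$ is not carried by a closed hemisphere. Indeed, (L)(c) then holds for all $\theta$, and at each boundary point both $S$ and $-S$ contain a ray pointing strictly inward.
\end{example}

\begin{example}\label{e:disc}
One might hope that (B) and (P) alone suffice when $D$ is smooth and convex. We show that they do not. Let $d=2$, and let $D:=\{x:x_1^2+x_2^2<2x_2\}$, a unit disc with lowest point $0$. For $k\ge2$, let $m_k:=\sqrt{\log k}$ and let $\mu_k$ be the uniform probability measure on
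$$R_k:=\{w:\ 2^{-k-1}\le|w_1|\le2^{-k},\ |w_2|\le4^{-k-2}\}.$$
Put $\nu:=\sum_km_k\mu_k$. Then $\int|w|\nu(dw)<\infty$, and we let $X$ be the symmetric process that is the sum of its jumps. By scaling and the Riemann--Lebesgue lemma, $\int\cos(\xi\cdot w)\mu_k(dw)\le\frac12$ when $|\xi|\ge C4^k$. Hence $\Psi(\xi)/\log|\xi|\to\infty$, and $X$ has smooth bounded densities. Condition (L)(c) holds for all $\theta$, so (B) and (P) hold in $D$. We claim that \emph{\eqref{e:IU} fails in $D$ for every $t>0$}.

Every $w\in S$ satisfies $|w_2|\le w_1^2/4$. Suppose that $x\in\overline D$, $x_2\le y$, $w\in S$ and $x+w\in D$. Then $|x_1|\le\sqrt{2y}$ and $|x_1+w_1|\le\sqrt{2y}+|w_1|/\sqrt2$. Consequently
\begin{equation}\label{e:jump}
|w_1|<10\sqrt y\qquad\text{and}\qquad x_2+w_2\le26y.
\end{equation}

Let $M_n:=\sup\{\phi_0(x):x\in D,\ x_2\le4^{-n}\}$. Take $n$ large, and start $X$ at $x\in D$ with $x_2\le4^{-n}$. Let $\sigma$ be the first time the second coordinate exceeds $4^{1-n}$. Let $\zeta_n$ be the first time of a jump from some $R_k$ with $k\le n-6$. It is exponential with rate $q_n=\sum_{k\le n-6}m_k\ge cnm_n$. By \eqref{e:jump} with $y=4^{1-n}$, such a jump leaves $D$ if it occurs at or before $\sigma\wedge\tau_D$. Thus $\sigma\wedge\tau_D\le\zeta_n$. On $\{\sigma<\tau_D\}$ we have $\sigma<\zeta_n$, and also $\phi_0(X_\sigma)\le M_{n-4}$ by \eqref{e:jump}.

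Let $\sigma'$ be defined like $\sigma$, but for the process made of the jumps with $k>n-6$. It is independent of $\zeta_n$, and it equals $\sigma$ on $\{\sigma<\tau_D\}$. Up to time $s$, the second coordinate of that process has expected total variation at most $Csm_n4^{-n}$. So $\P_x(\sigma'\le s)\le Cm_ns$.

For large $n$ we have $q_n>2|\lambda_0|$. Apply optional stopping to the martingale $e^{-\lambda_0s}\phi_0(X^D_s)$ at $\sigma\wedge u$, and let $u\to\infty$. The contribution of $\{u<\sigma\wedge\tau_D\}$ is at most $\|\phi_0\|_\infty e^{(|\lambda_0|-q_n)u}$, which tends to $0$. We obtain
$$\phi_0(x)\le M_{n-4}\,\E_x\big[e^{-(q_n-|\lambda_0|)\sigma'}\big]\le\frac{Cm_n}{q_n-|\lambda_0|}\,M_{n-4}\le\frac{C'}{n}M_{n-4}.$$
Iterating gives $M_n\le\exp(-\frac15n\log n)$ for large $n$.

Now start at $z_n:=(0,4^{-n})$, which is at distance $4^{-n}$ from $\partial D$. With probability at least $\exp(-3ntm_{3n})$ there is no jump with $k\le3n$ up to time $t$. The other jumps have expected total length $O(tm_n8^{-n})=o(4^{-n})$. Hence, for large $n$,
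$$\P_{z_n}(\tau_D>t)\ge\tfrac12\exp\big(-3tn\sqrt{\log(3n)}\big).$$
So $\P_{z_n}(\tau_D>t)/\phi_0(z_n)\to\infty$, which proves the claim.

Adding an independent Brownian motion to $X$ does not change $S$, but the sum is IU in $D$ by Theorem \ref{t:C2}. Thus $S$ and $D$ do not determine intrinsic ultracontractivity in $D$, even among symmetric processes satisfying (B) and (P).
\end{example}

\begin{example}\label{e:unb}
A non-symmetric process can be IU in every bounded domain even though none of its free transition densities is bounded. Let $a_1:=\frac12$ and $a_{j+1}:=\exp(-a_j^{-2})$. Let $Y$ be the real L\'evy process, started at $0$, with triplet $(0,\nu,0)$, where
$$\nu(dw):=\sum_{j\ge1}a_j^{-2}1_{[a_j,2a_j]}(w)\,dw.$$
The $j$-th block of $\nu$ has mass $1/a_j$, first moment $3/2$ and second moment $7a_j/3$. Fix $t>0$. Let $\Omega_j$ be the event that no jump from the first $j$ blocks occurs up to time $t$. On $\Omega_j$ we have $Y_t=-3jt/2+Z_j$, where $Z_j$ is the compensated sum of the jumps from later blocks. The variable $Z_j$ is independent of $\Omega_j$ and has variance at most $3ta_{j+1}$.

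By Chebyshev's inequality, $Y_t$ lies in an interval of length $2\sqrt{6ta_{j+1}}$ with probability at least $\frac12e^{-2t/a_j}$. The ratio of this probability to this length tends to infinity with $j$. So $Y_t$ has no bounded density.

On the other hand, let $E\subset[-R,R]$ be a Borel set. Split according to the first block from which a jump occurs, and apply the Mecke formula for the Poisson measure of jumps to that block. This gives
$$\P(Y_t\in E)\le\sum_{j\ge0}t\,a_{j+1}^{-2}\int_{a_{j+1}}^{2a_{j+1}}\P(\Omega_j,\ Y_t+w\in E)\,dw\le|E|\sum_{j\ge0}t\,a_{j+1}^{-2}\,\P\big(Z_j\ge\tfrac32jt-R-1\big).$$
Since $e^u-1-u\le u^2$ for $0\le u\le1$, we have $\E[\exp(Z_j/(2a_{j+1}))]\le\exp(3t/(4a_{j+1}))$. So the last probability is at most $\exp(-1/a_{j+1})$ for large $j$, and the series converges. Thus $Y_t$ has a locally bounded density, and (B) holds in every bounded open set. As (L)(b) holds, $Y$ is IU in every bounded interval by Corollary \ref{c:int}.

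For $d\ge2$, let $X:=(Y,W)+N$ with independent parts. Here $W$ is a $(d-1)$-dimensional Brownian motion, and $N$ is compound Poisson with rate $1$ and jumps uniform in the unit ball. The density of $X_t$ is $e^{-t}$ times that of $(Y_t,W_t)$, plus a bounded function. It is therefore locally bounded but not bounded. Since $0$ is interior to $S$, Theorem \ref{t:main} shows that $X$ is IU in every bounded $S$-connected open set. Yet $e^{-t\,{\rm Re}\Psi}$ is not integrable for any $t>0$.
\end{example}

\end{document}
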